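# HOMOTOPY TYPE OF CUNTZ CLASSES IN $C^*$-ALGEBRAS OF STABLE RANK ONE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For a positive element $a$ of a $C^*$-algebra $A$, let $S_a$ be the space of positive elements of $A$ that are Cuntz equivalent to $a$. Suppose that $A$ has stable rank one. Then $S_a$ is always path connected. It is contractible if $\overline{aAa}$ has no non-zero unital quotient, and is then homeomorphic to Hilbert space when $A$ is separable and $a\neq0$. This determines the homotopy groups of all Cuntz classes in non-elementary simple algebras of stable rank one, and in unital separable simple pure algebras.

## 0. Introduction and summary of results

Let $A$ be a $C^*$-algebra and $a\in A$ a positive element. The Cuntz class of $a$ is the set
$$S_a=\{b\in A_+: b\sim a\},$$
with the norm topology. When $a$ is a projection in a finite algebra, $S_a$ is essentially a Grassmannian. Toms [16] began the study of its topology for general $a$. The problem is to find the homotopy type of $S_a$, and the hypotheses on $A$ that govern it.

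For projections there are several classical results. Brown [1] proved that equivalent projections are homotopic in stable rank one. The higher homotopy groups were identified with K-groups by Zhang [21] for non-elementary simple algebras of real rank zero and stable rank one, and by Jiang ([7], Proposition 3.8) for unital simple $\mathcal Z$-stable algebras; see also [6].

For other elements, Toms [16], [17] treated a class of simple algebras of real rank zero. Ouseph and Toms [9] proved that non-compact classes are contractible in unital simple $\mathcal Z$-stable algebras. More recently [10], they proved that Cuntz classes are path connected in unital separable simple *pure* algebras, leaving the higher homotopy groups undetermined. In all of these cases the algebra is simple and has strict comparison.

We show that stable rank one is enough.

**Theorem 1.** *Let $A$ be a non-elementary simple $C^*$-algebra of stable rank one, and let $a\in A_+$.*

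(a) *If $a$ is not Cuntz equivalent to a projection, then $S_a$ is contractible. If $A$ is also separable, then $S_a$ is homeomorphic to $\ell^2$.*

(b) *If $a$ is Cuntz equivalent to a non-zero projection that is not a unit of $A$, then $S_a$ is path connected, and for $i\geq1$,*
$$\pi_i(S_a)\cong\begin{cases}K_0(A)&\text{if $i$ is even,}\\ K_1(A)&\text{if $i$ is odd.}\end{cases}$$

The remaining classes, those of $0$ and of a unit, are convex. By a theorem of Lin [8], Theorem 1 settles the problem for the algebras of [10] (Corollary 4.2). It also covers algebras that are not pure, such as those of Villadsen [20].

For connectedness, simplicity is not needed either. The next result contains the theorems of both [1] and, with [8], [10].

**Theorem 2.** *In a $C^*$-algebra of stable rank one, every Cuntz class is path connected.*

Theorem 1(a) is a special case of our main result. Following Thiel and Vilalta [15], call $a$ *soft* if $\overline{aAa}$ has no non-zero unital quotient.

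**Theorem 3.** *Let $A$ have stable rank one, and let $a\in A_+$ be soft. Then $S_a$ is an absolute retract, and hence contractible. If $A$ is separable and $a\neq0$, then $S_a$ is homeomorphic to $\ell^2$.*

The proof rests on a general position statement (Proposition 2.5), in which a map on a cube is made to move in only a few directions of small Cuntz class at a time. The same statement gives a Kuiper theorem for the strict topology without any assumption of stability (Corollary 3.5).

In §1 we collect the algebraic and topological tools. General position is the subject of §2. Theorem 3 is proved in §3, and Theorems 1 and 2 in §4.

## 1. Preliminaries

This section fixes notation, lists the results that we quote, and ends with a plan of the main proof.

**Notation 1.1.** Let $A$ be a $C^*$-algebra.

1. $\widetilde A$ is $A$ with a new unit adjoined. We say that $A$ has stable rank one if the invertible elements are dense in $\widetilde A$. Expressions such as $(\epsilon-b)_+$ are computed in $\widetilde A$ or $\mathbf M_n(\widetilde A)$.

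2. For positive matrices $b,c$ over $A$, we write $b\precsim c$ if $b$ is a limit of elements $z^*cz$, and $b\sim c$ if $b\precsim c\precsim b$. The set $C_a=\{b\in A_+:b\precsim a\}$ is closed.

3. $\operatorname{Her}(a)=\overline{aAa}$, and $\operatorname{Ideal}(a)$ is the closed ideal generated by $a$.

4. For $\eta>0$, the function $f_\eta$ is $0$ on $[0,\eta]$, is $1$ on $[2\eta,\infty)$, and is linear in between.

5. An *absolute retract* is a metrizable space $S$ such that every continuous map from a closed subset of a metrizable space into $S$ extends continuously to the whole space. Absolute retracts are contractible. By Dugundji's extension theorem, non-empty convex subsets of Banach spaces are absolute retracts.

We use the elementary properties of $\precsim$ freely (see [14]). In particular, $\|b-c\|<\epsilon$ implies $(b-\epsilon-\delta)_+\precsim(c-\delta)_+$ for $\delta\ge0$. Also, if $b\precsim c$ and $\epsilon>0$, then $(b-\epsilon)_+\precsim(c-\delta)_+$ for some $\delta>0$.

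**Proposition 1.2.** *Let $A$ have stable rank one.*

(1) ([11], [2]) *$A$ is stably finite. Matrix algebras over $A$ and hereditary subalgebras of $A$ have stable rank one.*

(2) ([12], Theorem 2.10) *The group of components of the invertible group of $1+A\subseteq\widetilde A$ maps isomorphically onto $K_1(A)$.*

(3) ([14], Proposition 2.4) *If $A$ is unital, $b,c\in A_+$, $b\precsim c$ and $\epsilon>0$, then $u(b-\epsilon)_+u^*\in\operatorname{Her}(c)$ for some unitary $u\in A$.*

(4) ([3], Theorem 3.5) *If $a\neq0$ and $a\precsim(a-\epsilon)_+$ for some $\epsilon>0$, then $\operatorname{Her}(a)$ is unital.*

**Theorem 1.3.** (Toruńczyk [19]) *Let $S$ be a separable, completely metrizable absolute retract. Suppose that for every open cover $\mathcal U$ of $S$ and every continuous $f:\bigsqcup_{n\ge1}[0,1]^n\to S$, there is a continuous $g$, $\mathcal U$-close to $f$, such that the sets $g([0,1]^n)$ form a discrete family. Then $S$ is homeomorphic to $\ell^2$.*

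The next lemma is a form of the spectral description of softness in [15].

**Lemma 1.4.** *Let $a$ be soft, $\eta>0$ and $k\geq1$. There are $d_1,\dots,d_k\in\operatorname{Her}(a)_+$, orthogonal to each other and to $(a-\eta)_+$, such that $(a-\eta)_+\in\operatorname{Ideal}(d_i)$ for each $i$.*

*Proof.* For $0\le\alpha<\beta$, let $g_{\alpha,\beta}(t)=\min(t-\alpha,\beta-t)_+$. Modulo $\operatorname{Ideal}(g_{0,\beta}(a))$, the element $a$ has no spectrum in $(0,\beta)$. The image of $\operatorname{Her}(a)$ is therefore unital or zero, and by softness it is zero.

So $a$ lies in the closure of $\bigcup_{\alpha>0}\operatorname{Ideal}(g_{\alpha,\beta}(a))$. For some $\alpha>0$, the image of $a$ modulo $\operatorname{Ideal}(g_{\alpha,\beta}(a))$ has norm less than $\beta$, so this ideal contains $(a-\beta)_+$. Starting with $\eta_0=\eta$, repeat this to get $\eta_0>\eta_1>\dots>\eta_k>0$, and take $d_i=g_{\eta_i,\eta_{i-1}}(a)$. $\square$

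*Remark 1.5.* Let $Z$ be a metric space and $V$ a Banach space. The *fine topology* on $C(Z,V)$ has as a base the tubes
$$\{y':\|y'(z)-y(z)\|<\delta(z)\text{ for all }z\},$$
where $\delta:Z\to(0,\infty)$ is continuous. It is a Baire space, since nested closed tubes whose radii tend uniformly to $0$ have a common point.

If $\mathcal W\subseteq Z\times V$ is open and $F\subseteq Z$ is closed, the maps $y$ with $(z,y(z))\in\mathcal W$ for all $z\in F$ form an open set. Indeed, one can take $\delta(z)=\min\big(1,\operatorname{dist}((z,y(z)),\mathcal W^c)\big)+\operatorname{dist}(z,F)$.

Call an open set $W\subseteq V$ *thick* if every continuous map from a compact metric space into $V$ is a uniform limit of continuous maps into $W$. By partitions of unity, it suffices to check this for the maps $t\mapsto\sum_{i=1}^kt_iy_i$ on cubes $[0,1]^k$. The following is a case of a result of Toruńczyk [18]; we include the proof.

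**Lemma 1.6.** *Let $W_\infty$ be a countable intersection of thick open subsets of $V$, and let $Z$ be a metric space. The continuous maps $Z\to W_\infty$ are dense in $C(Z,V)$ for the fine topology. Consequently, $W_\infty$ is an absolute retract.*

*Proof.* By Remark 1.5, density need only be proved for a single thick open set $W$. Given $y$ and $\delta$, choose a locally finite partition of unity $(\phi_\alpha)$ and points $z_\alpha$ such that $\|y-y(z_\alpha)\|<\delta/2$ and $\delta(z_\alpha)<2\delta$ on the support of $\phi_\alpha$.

Let $P$ be the nerve, with its CW topology, and $\phi:Z\to P$ the canonical map. Let $g:P\to V$ and $\rho:P\to(0,\infty)$ be affine on simplices, with values $y(z_\alpha)$ and $\delta(z_\alpha)/4$ at the vertices. Then $\|g\phi-y\|<\delta/2$ and $\rho\phi<\delta/2$. So it suffices to find $g':P\to W$ with $\|g'-g\|<\rho$.

We use induction over skeleta. Suppose $g'$ is defined on the boundary of a simplex $\sigma$. By convexity of the open unit ball, it extends to $h:\sigma\to V$ with $\|h-g\|<\rho$. Choose a compact neighbourhood $N$ of $\partial\sigma$ with $h(N)\subseteq W$, and a continuous $\psi:\sigma\to[0,1]$ that is $0$ on $\partial\sigma$ and $1$ outside $N$. If $h':\sigma\to W$ is close enough to $h$, then $(1-\psi)h+\psi h'$ is the required extension.

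Finally, let $Y\subseteq Z$ be closed and $f:Y\to W_\infty$ continuous. Extend $f$ to a map $Z\to V$. On $Z\setminus Y$, replace this by a map into $W_\infty$ that differs from it by less than $\operatorname{dist}(z,Y)$. The result is a continuous extension into $W_\infty$. $\square$

Here is the plan for Theorem 3. Put $E=\overline{aA}$. The map $x\mapsto x^*x$ sends the Banach space $E$ into $C_a$. We shall show that it has continuous approximate sections, and that any continuous family in $E$ can be perturbed so that $x^*x\sim a$ throughout. Both facts come from the thickness of the sets studied in the next section.

## 2. General position in a closed right ideal

In this section $A$ has stable rank one, $E$ is a closed right ideal of $A$, and $E^n$ is the space of rows of length $n$ over $E$.

**Definition 2.1.** For $b\in\mathbf M_n(A)_+$ and $\epsilon>0$, let
$$W(E,b,\epsilon)=\{y\in E^n:\ y^*y+(\epsilon-b)_+\text{ is invertible in }\mathbf M_n(\widetilde A)\}.$$
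We write $b\precsim E$ if $b\precsim c$ for some positive $c\in E$.

The set $W(E,b,\epsilon)$ is open. Its elements may be thought of as the maps into $E$ that are bounded below where $b\geq\epsilon$. For a row $y$ and a positive matrix $g$ over $\widetilde A$,
$$y^*y+g\text{ is invertible}\iff 1=uy+vg\text{ for some column $u$ and matrix $v$}.\tag{2.1}$$
For the implication from right to left, note that $1\leq2\|u\|^2y^*y+2\|v\|^2\|g\|g$. Since $(\epsilon-b)_+\geq\epsilon-b$, we also have
$$x\in E^n,\ \ \|x^*x-b\|<\epsilon\quad\Longrightarrow\quad x\in W(E,b,\epsilon).\tag{2.2}$$

**Lemma 2.2.** *Let $x,y\in E^n$, and let $g\geq0$ be such that $m=x^*x+g$ is invertible. Put $c=ym^{-1}x^*\in E\cap E^*$. Suppose that $c',u\in\widetilde A$ satisfy $uc'x=x$. Then $y'=y+(c'-c)x$ makes $y'^*y'+g$ invertible.*

*Proof.* We have $y=cx+ym^{-1}g$, so $y'=c'x+ym^{-1}g$ and $x=uy'-uym^{-1}g$. Substitute this into $1=(m^{-1}x^*)x+m^{-1}g$, and apply (2.1). $\square$

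The following lemma is a variant of the embedding argument of Coward, Elliott and Ivanescu [4].

**Lemma 2.3.** *If $b\in\mathbf M_n(A)_+$ and $b\precsim E$, then $W(E,b,\epsilon)$ is dense in $E^n$.*

*Proof.* There is $x\in E^n$ with $\|x^*x-b\|<\epsilon$. Given $y\in E^n$, apply (2.2) and Lemma 2.2 with $g=(\epsilon-b)_+$. The hereditary subalgebra $B=E\cap E^*$ has stable rank one, so we can take $c'\in B+\mathbb C1$ invertible and arbitrarily close to $c$. Then $y'\in W(E,b,\epsilon)$ is arbitrarily close to $y$. $\square$

To pass from points to families, we need room to spare in $E$.

**Definition 2.4.** An element $b\in A_+$ *fits loosely* in $E$ if, for every $k\geq1$, there are $d_1,\dots,d_k\in A_+$ with
$$b\in\bigcap_{i=1}^k\operatorname{Ideal}(d_i)\qquad\text{and}\qquad b\oplus d_1\oplus\dots\oplus d_k\precsim E.$$

The $d_i$ may be arbitrarily small compared with $b$. This distinguishes the next result from Rieffel's stable range estimates [11], [12], where whole copies of the algebra are added.

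**Proposition 2.5.** *If $b$ fits loosely in $E$, then $W=W(E,b,\epsilon)$ is thick in $E$ for every $\epsilon>0$.*

*Proof.* Let $y_1,\dots,y_k\in E$. We must approximate $t\mapsto\sum t_iy_i$ on $[0,1]^k$ by maps into $W$. Put $e=\min(1,2b/\epsilon)$. Then $1-e\in\widetilde A(\epsilon-b)_+$, so $W+E(1-e)\subseteq W$ by (2.1). It therefore suffices to approximate $t\mapsto\sum t_iy_ie$. Choose $d_1,\dots,d_k$ as in Definition 2.4.

**Thin elements.** Call $r\in A$ *thin* if there is $h\in A_+$ with
$$h\precsim d_i\ \text{ for all }i,\qquad\text{and}\qquad(\epsilon-h)_+r=0.\tag{2.3}$$
We claim that $e$ is a limit of finite sums of thin elements.

Write $e=e^{1/k}\cdots e^{1/k}$. The $i$-th factor lies in $\operatorname{Ideal}(d_i)$, so $e$ is a limit of sums of products $r=x_0d_1x_1\cdots d_kx_k$ with $x_j\in A$. Such a product satisfies $rr^*\precsim d_i$ for every $i$. It is the limit, as $\eta\to0$, of the elements $f_\eta(rr^*)r$, and these are thin with $h=\epsilon\eta^{-1}rr^*$. This proves the claim.

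**A staircase.** Choose thin elements $\rho_1,\dots,\rho_l$ whose sum is close to $e$. For a large integer $N$, put $n=Nl$, and let $r_1,\dots,r_n$ be the list $\rho_1/N,\dots,\rho_l/N$ repeated $N$ times. Let $h_j$ correspond to $r_j$ as in (2.3), and put
$$\lambda_j(s)=\min\big(1,(ns-j+1)_+\big),\qquad s\in[0,1].$$
Then $\sum_j\lambda_j(s)r_j$ differs from $s\sum_j\rho_j$ by at most $2N^{-1}\sum_j\|\rho_j\|$.

For parameters $w\in E$ and $c_{ij}\in E$ ($1\le i\le k$, $1\le j\le n$), define
$$Y(t)=w+\sum_{i,j}\lambda_j(t_i)\,c_{ij}r_j,\qquad t\in[0,1]^k.$$
With $w=0$ and $c_{ij}=y_i$, this is as close to $\sum t_iy_ie$ as we please. It remains to show that, for the fixed list $r_1,\dots,r_n$, the map $Y$ takes values in $W$ for a dense set of parameters.

**Choice of the parameters.** Let $m\in\{1,\dots,n\}^k$. On the subcube where $(m_i-1)/n\leq t_i\leq m_i/n$ for all $i$, we have $Y(t)=R_m\xi(t)$, where
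$$R_m=\Big(w+\sum_i\sum_{j<m_i}c_{ij}r_j,\ \ c_{1m_1},\ \dots,\ c_{km_k}\Big),$$
$$\xi(t)=\big(1,\ \lambda_{m_1}(t_1)r_{m_1},\ \dots,\ \lambda_{m_k}(t_k)r_{m_k}\big)^{T}.$$
Put $b_m=b\oplus h_{m_1}\oplus\dots\oplus h_{m_k}$. Since $h_{m_i}\precsim d_i$, we have $b_m\precsim E$. By Lemma 2.3, $W(E,b_m,\epsilon)$ is open and dense in $E^{k+1}$.

The map $(w,(c_{ij}))\mapsto R_m$ is a bounded linear surjection onto $E^{k+1}$, hence open. There are finitely many $m$. So, for a dense set of parameters, there is $\gamma>0$ with
$$R_m^*R_m+(\epsilon-b_m)_+\geq\gamma\qquad\text{for all }m.$$
Multiply by $\xi(t)^*$ on the left and by $\xi(t)$ on the right. By (2.3), this gives
$$Y(t)^*Y(t)+(\epsilon-b)_+\geq\gamma\,\xi(t)^*\xi(t)\geq\gamma.$$
Thus $Y(t)\in W$ for all $t$. $\square$

## 3. Soft classes

In this section $A$ has stable rank one, $a\in A_+$ is soft, and $E=\overline{aA}$. For $F=E$ or $F=A$, and $\eta>0$, we abbreviate
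$$W_\eta(F)=W\big(F,(a-\eta)_+,\eta\big).$$

**Lemma 3.1.** *$W_\eta(F)$ is thick in $F$. For each $y\in W_\eta(F)$ there is $u\in\widetilde A$ such that $uyx=x$ for all $x\in\overline{(a-2\eta)_+A}$.*

*Proof.* By Lemma 1.4, $(a-\eta)_+$ fits loosely in $F$, so Proposition 2.5 applies. The second statement follows from (2.1), because $(\eta-(a-\eta)_+)_+$ is orthogonal to $(a-2\eta)_+$. $\square$

**Lemma 3.2.** *The set $E_0=\{x\in E:a\in\overline{x\widetilde A}\}$ is a countable intersection of thick open subsets of $E$. If $x\in E_0$, then $x^*x\in S_a$.*

*Proof.* $E_0$ is the intersection of the open sets $V_n=\{x\in E:\operatorname{dist}(a,x\widetilde A)<1/n\}$. To see that $V_n$ is thick, let $K$ be a compact metric space, $x:K\to E$ continuous, and $\delta>0$. Choose $\eta$ so small that $e=f_{2\eta}(a)$ satisfies $\|ea-a\|<1/n$ and $\|ex(t)-x(t)\|<\delta$ for all $t$.

By Lemma 3.1, there is a continuous $y:K\to W_\eta(A)$ with $\|y(t)-x(t)^*\|<\delta$. Then $x'(t)=ey(t)^*$ lies in $E$ and is within $2\delta$ of $x(t)$. For each $t$ there is $u$ with $uy(t)e=e$, that is, $x'(t)u^*=e$. Hence $ea\in x'(t)\widetilde A$, and $x'(t)\in V_n$.

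If $x\in E_0$, then $xx^*\in\operatorname{Her}(a)$, and $a^2$ is a limit of elements $xuu^*x^*\precsim xx^*$. So $x^*x\sim xx^*\sim a$. $\square$

We now construct the approximate section. Let
$$\Omega=\{(b,s)\in A_+\times(0,\infty):\operatorname{dist}(b,C_a)<s\}.$$

**Proposition 3.3.** *There is a continuous map $x:\Omega\to E_0$ such that $\|x(b,s)^*x(b,s)-b\|<3s$ for all $(b,s)\in\Omega$.*

*Proof.* **A section that is bounded below.** We first find a continuous $y:\Omega\to E$ with
$$y(b,s)\in W(E,b,s)\tag{3.1}$$
at every point. By a *chart* we mean an open set
$$\{(b,s)\in\Omega:\|x_0^*x_0-b\|<s\},\qquad\text{where }x_0=(a-2\eta)_+^{1/2}z,\ z\in A,\ \eta>0.$$
The charts cover $\Omega$. By Stone's theorem, this cover has an open refinement that is a countable union of families of pairwise disjoint sets.

Let $O$ be the union of one such family, and let $F\subseteq O$ be closed in $\Omega$. Countably many sets $F$ of this kind cover $\Omega$. By Remark 1.5, it suffices to show that the maps satisfying (3.1) on $F$ are dense in $C(\Omega,E)$.

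Let $y$ and $\delta$ be given. Let $N$ be a member of the family, contained in the chart defined by $x_0$ and $\eta$. On $N$, the element $m=x_0^*x_0+(s-b)_+$ is invertible by (2.2), and $c=ym^{-1}x_0^*$ is a continuous map $N\to E$. By Lemmas 3.1 and 1.6, there is a continuous $c':N\to W_\eta(E)$ with $\|c'-c\|\,\|x_0\|<\delta$.

Choose a continuous $\psi:\Omega\to[0,1]$ that is $1$ on $F$ and has closed support in $O$. Put
$$y'=y+\psi\,(c'-c)x_0\quad\text{on each }N,\qquad y'=y\quad\text{outside }O.$$
Then $y'$ is continuous and $\|y'-y\|<\delta$. By Lemmas 3.1 and 2.2, it satisfies (3.1) on $F$.

**Normalization.** Let $y$ satisfy (3.1) everywhere. Define continuous functions on $\Omega$ by
$$\gamma=\big\|(y^*y+(s-b)_+)^{-1}\big\|^{-1},\qquad e=(b-s)_+^{1/2},\qquad w=ye,$$
$$x_1=w\,(w^*w+\gamma s)^{-1/2}\,e\in E.$$
Since $e$ is orthogonal to $(s-b)_+$, we have $w^*w\geq\gamma e^2$. Therefore
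$$0\leq e^2-x_1^*x_1=\gamma s\,e(w^*w+\gamma s)^{-1}e\leq s\,e^2(e^2+s)^{-1}\leq s.$$
As $\|b-e^2\|\leq s$, we get $\|x_1^*x_1-b\|\leq2s$.

So the maps $x:\Omega\to E$ with $\|x^*x-b\|<3s$ form a non-empty open set in the fine topology. By Lemmas 3.2 and 1.6, this set contains a map into $E_0$. $\square$

*Proof of Theorem 3.* Put $\Theta=x^*x:\Omega\to S_a$, with $x$ as in Proposition 3.3. Let $Y$ be a non-empty closed subset of a metric space $Z$, and let $f:Y\to S_a$ be continuous. Extend $f$ to $\bar f:Z\to A_+$, and put
$$s(z)=\operatorname{dist}(z,Y)+2\operatorname{dist}(\bar f(z),C_a).$$
Then $s$ vanishes exactly on $Y$. The map that equals $f$ on $Y$ and $\Theta(\bar f(z),s(z))$ elsewhere is within $3s(z)$ of $\bar f(z)$, so it is continuous. Hence $S_a$ is an absolute retract.

Now let $A$ be separable and $a\neq0$. The space $S_a$ is the intersection of $C_a$ with the open sets $\{b:\inf_z\|z^*bz-a\|<1/n\}$. So it is separable and completely metrizable. To apply Theorem 1.3, consider the sets
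$$T(\delta,m)=\{b\in S_a:(a-1/m)_+\precsim(b-\delta)_+\},$$
which decrease as $\delta$ or $m$ increases. We claim:

$(*)$ *For $b\in S_a$ and $\delta>0$, the open ball of radius $\delta/2$ about $b$ misses $T(\delta,m)$ for all large $m$.*

Otherwise $(a-1/m)_+\precsim(b-\delta/2)_+$ for all $m$. Then $a\precsim(b-\delta/2)_+\precsim(a-\eta)_+$ for some $\eta>0$. By Proposition 1.2(4), this contradicts softness.

Let $\mathcal U$ and $f$ be as in Theorem 1.3. Choose a $1$-Lipschitz function $\delta:S_a\to(0,1]$ such that the closed ball of radius $2\delta(b)$ about each $b$ lies in a member of $\mathcal U$. We define $g$ on $[0,1]^n$ by induction on $n$.

Let $\delta_n$ be the minimum of $\delta\circ f$ on $[0,1]^n$. By $(*)$ and compactness, there is $m_n\geq n$ such that $T(\delta_n,m_n)$ misses the images of the earlier cubes. By compactness again, there is $\tau_n>0$ with $(a-1/m_n)_+\precsim(f(t)-\tau_n)_+$ for all $t\in[0,1]^n$. Put
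$$g(t)=f(t)+2\delta(f(t))\min\big(1,f(t)/\tau_n\big).$$
Then $g$ is $\mathcal U$-close to $f$, and $g(t)\in T(\delta(f(t)),m_n)$. In particular, the compact sets $g([0,1]^n)$ are pairwise disjoint.

Suppose that $t_j\in[0,1]^{n_j}$, $n_j\to\infty$ and $g(t_j)\to b\in S_a$. Since $\delta(g(t_j))\leq3\delta(f(t_j))$, we have $g(t_j)\in T(\delta(b)/4,m_{n_j})$ for large $j$. This contradicts $(*)$. So the family is also locally finite, hence discrete. $\square$

We record two further consequences. The first has no restriction on the dimension of $X$.

**Corollary 3.4.** *Let $A$ have stable rank one, let $a\in A_+$ be soft, and let $X$ be a compact Hausdorff space. If $f\in C(X,A)_+$ satisfies $f(t)\precsim a$ for all $t$, then $f\precsim1\otimes a$ in $C(X,A)$.*

*Proof.* For $s>0$, the function $x_s(t)=x(f(t),s)$ satisfies $x_sx_s^*\in\operatorname{Her}(1\otimes a)$ and $\|x_s^*x_s-f\|<3s$. $\square$

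For stable algebras, the next statement is classical and goes back to Dixmier and Douady [5]. Here the algebra may have bounded traces.

**Corollary 3.5.** *Let $B$ be a $\sigma$-unital $C^*$-algebra of stable rank one with no non-zero unital quotient. Then the unitary group of the multiplier algebra $M(B)$ is contractible in the strict topology.*

*Proof.* Apply Lemma 3.2 to $A=E=B$ and a strictly positive $a\in B$. By Lemma 1.6,
$$G=E_0\cap E_0^*=\{x\in B:\overline{xB}=\overline{x^*B}=B\}$$
is contractible. For $x\in G$, the element $|x|$ is strictly positive, and $|x|b\mapsto xb$ extends to a unitary $u_x\in M(B)$. We have $u_x^*=u_{x^*}$ and
$$\|(u_{x'}-u_x)|x|\|\leq\big\||x'|-|x|\big\|+\|x'-x\|.$$
So $x\mapsto u_x$ is continuous for the strict topology. It has the continuous right inverse $u\mapsto ua$. Thus the unitary group is a retract of $G$. $\square$

*Remark 3.6.* For the absolute retract property, stable rank one was used only in Lemma 2.3, to approximate elements of a hereditary subalgebra by invertible elements of its unitization. That part of Theorem 3 therefore also holds under almost stable rank one in the sense of Robert [13].

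## 4. Classes that are not soft

We first complete the description in the simple case. The passage from isometries to K-theory below is the standard one (cf. [12], [21]).

**Lemma 4.1.** *Let $A$ be non-elementary, simple and of stable rank one. Let $p\in A$ be a non-zero projection that is not a unit of $A$. Then $V=\{v\in A:v^*v=p\}$ is contractible.*

*Proof.* The hereditary subalgebra $(1-p)A(1-p)$ is non-zero, hence infinite dimensional. It contains any number of non-zero orthogonal positive elements, and these are full. So $p$ fits loosely in $A$. By Proposition 2.5 and Lemma 1.6, $W(A,p,1)$ is contractible. It retracts onto $V$ by $y\mapsto yp(py^*yp)^{-1/2}$, the inverse being taken in $pAp$. $\square$

*Proof of Theorem 1.* In (a), the algebra $\operatorname{Her}(a)$ is simple and non-unital. So $a$ is soft and non-zero, and Theorem 3 applies.

For (b), let $a\sim p$ with $p$ as in Lemma 4.1. Let $P$ be the space of projections that are Murray–von Neumann equivalent to $p$. By Proposition 1.2(4) and finiteness, each $b\in S_a$ has a support projection in $P$.

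This projection depends continuously on $b$. Indeed, let the spectrum of $b_0\in S_a$ miss $(0,3\gamma)$. For $b\in S_a$ near $b_0$, the projection $\chi_{(\gamma,\infty)}(b)$ is continuous in $b$, so it lies in $P$. It is dominated by the support projection of $b$, and by finiteness the two are equal. Straight lines now give a deformation retraction of $S_a$ onto $P$.

Put $D=pAp$. The map $V\to P$, $v\mapsto vv^*$, is a locally trivial principal bundle for the unitary group $\mathcal U(D)$. By Lemma 4.1, $P$ is path connected and
$$\pi_i(P)\cong\pi_{i-1}(\mathcal U(D)),\qquad i\geq1.$$

Next, apply Lemma 4.1 to $p\oplus0\in\mathbf M_n(D)$, where $n\geq2$. It shows that the space of isometric columns of length $n$ over $D$ is contractible. Taking the first column makes $\mathcal U(\mathbf M_n(D))$ a principal $\mathcal U(\mathbf M_{n-1}(D))$-bundle over this space. So each inclusion $\mathcal U(\mathbf M_{n-1}(D))\to\mathcal U(\mathbf M_n(D))$ is a weak homotopy equivalence. By Bott periodicity and Morita invariance,
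$$\pi_{i-1}(\mathcal U(D))\cong K_i(D)\cong K_i(A),$$
with indices read modulo $2$. $\square$

**Corollary 4.2.** *Let $A$ be unital, separable, simple and pure. If $A$ is purely infinite, every Cuntz class in $A$ is convex. Otherwise the conclusions of Theorem 1 hold for $A$.*

*Proof.* A pure algebra of this kind is non-elementary, and by Lin ([8], Theorem 1.4) it is purely infinite or has stable rank one. In the first case, the only classes are $\{0\}$ and $A_+\setminus\{0\}$. $\square$

We turn to Theorem 2. Its proof corrects the $K_1$-class of a conjugating unitary, as in [1] and [10]. Here the correction is split between two spectral regions, so neither fullness nor comparison is required.

**Lemma 4.3.** *Let $D$ have stable rank one, and let $D_1,D_2$ be hereditary subalgebras that together generate $D$ as an ideal. For each invertible $u\in1+D$, there are unitaries $v_i\in1+D_i$ such that $uv_1v_2$ is homotopic to $1$ through invertible elements of $1+D$ of norm at most $\max(1,\|u\|)$.*

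*Proof.* Let $J_i$ be the ideal generated by $D_i$. Then $D/J_1$ is a quotient of $J_2$. Since invertible elements are dense in $\widetilde{J_2}$, Proposition 1.2(2) shows that $K_1(J_2)\to K_1(D/J_1)$ is onto. By exactness, $K_1(J_1)\oplus K_1(J_2)\to K_1(D)$ is onto.

By Morita invariance, $K_1(D_i)\cong K_1(J_i)$. Proposition 1.2(2) now provides $v_1$, $v_2$ and a homotopy. Polar decomposition gives the bound on the norm. $\square$

**Lemma 4.4.** *For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $A$ be unital and of stable rank one, let $b\sim b'$ be positive elements of norm at most $2$, and let $\tau>0$. Then there is a path in $S_b$ from $b$ to a point within $\tau$ of $b'$. If $\|b-b'\|<\delta$, the path can be chosen within $\epsilon$ of $b$.*

*Proof.* Put $B=\operatorname{Her}(b)$. We first treat the case $\|b-b'\|<\delta$. We write $x\approx y$ if $\|x-y\|$ is bounded by a function of $\delta$ alone that tends to $0$ with $\delta$. Fix $0<\sigma<\min(\delta,\tau)/4$.

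**A unitary that nearly fixes $b'$.** By Proposition 1.2(3), there is a unitary $u_0$ with $u_0(b'-\sigma)_+u_0^*\in B$. Put $x=u_0(b'-\sigma)_+^{1/2}$. Then $x^*x\approx b$ and $b^{1/2}x^*\in B$.

Choose an invertible $c\in B+\mathbb C1$ within $\delta$ of $b^{1/2}x^*$, and write $c=u_1|c|$. Since $c^*c\approx xbx^*\approx(xx^*)^2$, we have $|c|\approx xx^*$. So $d=b^{1/2}-u_1x$ satisfies $dx^*\approx0$. Also $d^*d\leq2b+2x^*x\approx4x^*x$. It follows that $(dd^*)^2=d(d^*d)d^*\approx0$, and hence $d\approx0$.

The unitary $u=u_1u_0$ therefore satisfies
$$u(b'-\sigma)_+u^*\in B,\qquad(u-1)b'\approx0\approx b'(u-1).\tag{4.1}$$

**Correction of the $K_1$-class.** For $\rho>0$, put
$$h=(1-b'/\rho)_+,\qquad D=\operatorname{Her}(h),\qquad u'=1+h(u-1)h.$$
We have $\|u'-u\|\leq\rho^{-1}\big(\|(u-1)b'\|+\|b'(u-1)\|\big)$. So we can choose $\rho=\rho(\delta)\geq\delta$, tending to $0$ with $\delta$, such that $u'\approx u$. For small $\delta$, $\|u'-u\|<1$.

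Apply Lemma 4.3 to $u'$, with
$$D_1=\operatorname{Her}\big(\min(b'-\sigma,\rho-b')_+\big),\qquad D_2=\operatorname{Her}\big((2\sigma-b')_+\big).$$
Follow the resulting path from $1$ to $u'v_1v_2$ by the segment to the unitary $w=uv_1v_2$. This gives a path $w_t$ of invertible elements of norm at most $2$. For $z\in D$, both $\|zb'\|$ and $\|b'z\|$ are at most $\rho\|z\|$. Hence
$$(w_t-1)b'\approx0\approx b'(w_t-1).\tag{4.2}$$

**The path.** The unitary $v_2$ acts as $1$ on $(b'-2\sigma)_+$, and $v_1$ normalizes $\operatorname{Her}((b'-\sigma)_+)$. By (4.1),
$$c_1=w(b'-2\sigma)_+w^*+\sigma b\in B.$$
As $c_1\geq\sigma b$, the segment from $b$ to $c_1$ lies in $S_b$. Continue along $w_t^*c_1w_t$, which also lies in $S_b$. The endpoint $(b'-2\sigma)_++\sigma w^*bw$ is within $4\sigma<\tau$ of $b'$. By (4.2), every point of the path is $\approx b$.

Without the assumption on $\|b-b'\|$, take $u=u'=u_0$, $D=A$, $D_1=\operatorname{Her}((b'-\sigma)_+)$ and $D_2$ as before. The same path works, with the estimates omitted. $\square$

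*Proof of Theorem 2.* Adjoining a unit does not change the Cuntz class of an element of $A$, so we may assume that $A$ is unital. Let $b\sim b'$. After scaling, both have norm at most $1$. Let $\delta_n\leq1/n$ correspond to $\epsilon=1/n$ in Lemma 4.4.

Join $b$ in $S_b$ to some $b_1$ with $\|b_1-b'\|<\delta_1$. Inductively, join $b_n$ to some $b_{n+1}$ with $\|b_{n+1}-b'\|<\delta_{n+1}$, by a path in $S_b$ that stays within $1/n$ of $b_n$. These paths converge uniformly to $b'$. Their concatenation extends to a path in $S_b$ from $b$ to $b'$. $\square$

A non-simple algebra can contain elements that are neither soft nor equivalent to a projection. For these we have proved only connectedness. The proofs of Theorem 1(b) and Corollary 3.5 suggest the following question.

**Question 4.5.** Let $A$ be stable and of stable rank one, and let $a\in A_+$. Is $S_a$ weakly equivalent to the classifying space of the unitary group of $M(\operatorname{Her}(a))$, with the strict topology?
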